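# ELECTRON DENSITY INSIDE ONE-DIMENSIONAL DISORDERED CONDUCTORS: The Exact Statistics of the Contribution of All Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the electron density, summed over all occupied levels, deep inside a long one-dimensional conductor with dense, weak scatterers. No random-phase approximation is made, so low-lying and high-lying levels are treated alike. We prove that the disorder average of a product of $n$ local Green functions, at arbitrary complex energies, is an explicit $n\times n$ determinant of Airy-function expressions. This gives every moment of the zero-temperature density at every Fermi energy, and the moments determine its distribution. The variance and the correlations between any number of levels take simple closed forms. Out of equilibrium, the results hold in each half of the sample, with the chemical potential of the nearer reservoir. At weak disorder, the density injected by a small bias has a gamma distribution.

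**PACS:** 73.23.-b, 72.15.Rn, 05.60.Gg

## 1. Introduction

The conductance of a disordered wire is determined by scattering amplitudes measured outside it [2]. The density inside requires more information. At a single energy and weak disorder, its average has long been known [3,4]. A reservoir, however, fills all levels up to its Fermi energy, and the lowest ones are always strongly scattered.

Rivas, Yépez and Mello [1] studied this sum over levels. They showed that the DMPK model predicts a mean density equal to the ballistic one, whereas their simulations showed a deep fall inside the sample. They left open a theory of the low-lying levels, the variance of the density, and the statistics of the logarithm of the total density.

The closest results known to us are the following.

1. For a white-noise potential, the mean density of states and the Lyapunov exponent are known at all energies [5–7]. These one-energy results were recently extended to many channels, where Airy determinants also appear [8].
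2. At weak disorder, the two-energy correlation of the local density of states (LDOS) is known [9], as is its distribution at one energy [10,11].
3. In the strongly localized regime, two-energy correlators are known asymptotically [12].
4. For half-line Jacobi matrices associated with high-temperature beta ensembles, the spectral measure at the end point is a Dirichlet process [13].
5. A localized chain between two reservoirs develops a step profile [14,15].

The $n$th moment of the total density requires the joint statistics of $n$ energies at an interior point, from the bottom of the spectrum up to the Fermi level. None of these results supplies them.

Our main result, Eq. (3.1), gives these statistics exactly for every $n$. Its case $n=1$ is Halperin's formula [6]. We have not found the cases $n\ge2$, or the resulting variance (4.8), in the literature.

Section 2 defines the model, and Sec. 3 derives the determinant. Sections 4 and 5 treat the density in and out of equilibrium. Conclusions follow in Sec. 6, and the technical proofs are in three appendices.

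## 2. The electron density inside a 1D conductor

### 2.1 The disordered conductor: generalities

We set $\hbar=2m=1$ and consider non-interacting spinless electrons. The potential of Ref. [1] is $\sum_j u_j\delta(x-jd)$, with independent centered strengths $u_j$. We work in its dense weak-scattering limit, $d\to0$ with $\langle u_j^2\rangle/d=2D$ fixed. The potential on $[0,L]$ is then Gaussian white noise,

$$\langle V(x)V(x')\rangle=2D\,\delta(x-x'),\tag{2.1}$$

and it vanishes in the leads. The mean free path at energy $k^2$ is $\ell=2k^2/D$. No condition is imposed on $k\ell$.

Let $w_k^{LI}(x)$ and $w_k^{RI}(x)$ be the intensities of the scattering states of unit amplitude incident from the left and from the right. Write $w_k=(w_k^{LI}+w_k^{RI})/2$. With infinitely long leads, zero temperature, and chemical potentials $\mu_i=k_i^2$, the density of Ref. [1] is

$$\mathcal W_L(x)=\int_0^{k_1}\frac{dk}{2\pi}\,w_k^{LI}(x)+\int_0^{k_2}\frac{dk}{2\pi}\,w_k^{RI}(x).\tag{2.2}$$

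Define the local spectral measure $\nu_{L,x}$ by

$$\langle x|(H-z)^{-1}|x\rangle=\int\frac{\nu_{L,x}(dE)}{E-z}.$$

For $E=k^2>0$ it equals $w_k(x)\,dk/\pi$. In equilibrium, therefore, $\mathcal W_L(x)=\nu_{L,x}((0,\mu))$.

The potential also has bound states with $E<0$, which Eq. (2.2) omits. Occupying them replaces the window $(0,\mu)$ by $(-\infty,\mu)$. We treat an arbitrary window $I$ bounded above.

### 2.2 The interior of a long sample

Let $G(z)$ and $\nu$ be the diagonal Green function and the local spectral measure, at the origin, for white noise on the whole line. This operator is almost surely in the limit-point case at both ends and has pure point spectrum [16]. Thus $\nu(I)=\sum_{E_\alpha\in I}\psi_\alpha(0)^2$.

Appendix B shows that

$$\nu_{L,x}(I)\longrightarrow\nu(I)\qquad(x\to\infty,\ L-x\to\infty),\tag{2.3}$$

in distribution and with all moments, and that

$$\langle\nu(I)^n\rangle\le C^n n^{2n/3}.\tag{2.4}$$

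By (2.4), the moment series of $\langle e^{-s\nu(I)}\rangle$ converges for every $s$. The moments therefore determine the distribution.

### 2.3 One-energy quantities

Define

$$A(z)=\mathrm{Ai}\!\left(e^{\mp i\pi/3}D^{-2/3}z\right)\quad(\pm\,\mathrm{Im}\,z>0),\qquad \Omega=-D\,A'/A.$$

The function $A$ has no zeros in either closed half-plane, and

$$D^2A''=-zA,\qquad D\Omega'=z+\Omega^2,\qquad \Omega(E\pm i0)=\gamma(E)\mp i\pi N(E).\tag{2.5}$$

Here $\gamma>0$ is the Lyapunov exponent and $N$ is the integrated density of states [5–7]:

$$N(E)=\frac{D^{1/3}}{\pi^2\left[\mathrm{Ai}^2(-E/D^{2/3})+\mathrm{Bi}^2(-E/D^{2/3})\right]},\qquad \rho\equiv N'=\frac{2\gamma N}{D}.$$

The standard Airy expansions [17], which may be differentiated termwise, give

$$\Omega=\sqrt{-z}+\frac{D}{4z}+O(|z|^{-5/2}),\qquad N=\frac{\sqrt E}{\pi}\Big(1+\frac{5D^2}{32E^3}+\cdots\Big)\quad(E\to+\infty).\tag{2.6}$$

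The first holds uniformly in each half-plane. As $E\to-\infty$, $N$ decays faster than exponentially.

Put $b(E)=N(E)-2E\rho(E)$, which is $O(E^{-5/2})$ at $+\infty$. Cauchy's theorem and (2.6) give

$$\Omega'(z)=\int\frac{\rho(E)\,dE}{z-E},\qquad \Xi(z)\equiv\Omega-2z\Omega'=\int\frac{b(E)\,dE}{z-E},\qquad \int b\,dE=\frac{3D}{4}.\tag{2.7}$$

## 3. Explicit expressions for averaged products of Green functions

### 3.1 The main result

*For every $n\ge1$ and all distinct non-real $z_1,\dots,z_n$, in any combination of half-planes,*

$$\boxed{\ \Big\langle\prod_{i=1}^nG(z_i)\Big\rangle=\frac{\det\big[g_{j-1}(z_i)\big]_{i,j=1}^n}{(2n-1)!!\ \Delta(z)}\ }\tag{3.1}$$

*where $\Delta(z)=\prod_{i<j}(z_j-z_i)$ and*

$$g_p(z)=-\frac{d}{dz}\big[z^p\,\Omega(z)\big]-\frac D2\,p(p-1)\,z^{p-2}.\tag{3.2}$$

Coinciding energies follow by continuity. In the proof we rescale lengths so that $D=1$.

### 3.2 The two sides of the observation point

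Write $G=1/(m_L+m_R)$. Here $m_L=\psi'/\psi$ for the solution that decays to the left, and $m_R=-\psi'/\psi$ for the solution that decays to the right. These two random functions of $z$ are independent and identically distributed. Their imaginary parts have sign opposite to that of $\mathrm{Im}\,z$.

Let $\sigma_j=\mathrm{sgn}\,\mathrm{Im}\,z_j$ and $t_j=i\sigma_js_j$, with $s_j\ge0$. Define

$$\phi(t)=\Big\langle \exp\Big[-\sum_jt_j\,m_L(z_j)\Big]\Big\rangle.$$

Representing each $1/(m_L+m_R)$ as an integral of an exponential gives

$$J_n(z)\equiv\Big\langle\prod_iG(z_i)\Big\rangle=\int_0^{i\sigma_1\infty}\!\!dt_1\cdots\int_0^{i\sigma_n\infty}\!\!dt_n\ \phi(t)^2.\tag{3.3}$$

We introduce Jacobi's elliptic coordinates $r_1,\dots,r_n$ through

$$R(\lambda)\equiv1+\sum_j\frac{t_j}{z_j-\lambda}=\prod_a\frac{r_a-\lambda}{z_a-\lambda}.\tag{3.4}$$

For real $\lambda$,

$$\mathrm{Re}\,R(\lambda)=1+\sum_j\frac{s_j\,|\mathrm{Im}\,z_j|}{|z_j-\lambda|^2}\ge1.\tag{3.5}$$

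Thus no root $r_a$ crosses the real axis as $t$ varies. Appendix A proves the auxiliary formula

$$\phi(t)=\prod_a\frac{A(r_a)}{A(z_a)},\tag{3.6}$$

and shows that $\phi$ and its derivatives decay faster than any power of $|s|$. For $n=1$ this is the classical Airy solution [6]. For general $n$ it is a continuum counterpart of the half-line structure in Ref. [13]. The interior problem requires us to integrate its square.

### 3.3 Joining the two sides

We show that $\phi^2$ is a divergence. For a polynomial $P$, put $g[P]=-(\Omega P)'-P''/2$. Using $\Omega'=z+\Omega^2$ and $\Omega''=1+2\Omega\Omega'$, one finds

$$\big(A^2g[P]\big)'=-A^2\,\big(P+2zP'+\tfrac12P'''\big).\tag{3.7}$$

Take $P=z^{n-1}$ and write $g=g_{n-1}$. The bracket in (3.7) is then a polynomial $q$ of degree $n-1$, with leading coefficient $2n-1$. Consider the vector field

$$X=-\sum_a\frac{g(r_a)}{\prod_{c\ne a}(r_a-r_c)}\,\frac{\partial}{\partial r_a}\equiv\sum_iX_i\frac{\partial}{\partial t_i}.$$

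The residues of (3.4) give

$$t_i=-\frac{\prod_a(z_i-r_a)}{\prod_{l\ne i}(z_i-z_l)}.\tag{3.8}$$

The $t_i$ are affine functions of the elementary symmetric polynomials of the $r_a$. Hence the Jacobian $\partial t/\partial r$ is a constant times $\Delta(r)$. The ratio $\Delta(r)/\prod_{c\ne a}(r_a-r_c)$ does not depend on $r_a$. Equations (3.6) and (3.7) therefore give

$$\sum_i\frac{\partial}{\partial t_i}\big(X_i\phi^2\big)=\phi^2\sum_a\frac{q(r_a)}{\prod_{c\ne a}(r_a-r_c)}=(2n-1)\,\phi^2.\tag{3.9}$$

The last step is Lagrange's interpolation formula.

Next, $\partial t_i/\partial r_a=t_i/(r_a-z_i)$. Together with (3.8), this gives

$$X_i=-t_i\,d_i(t)-\frac{g(z_i)}{\prod_{l\ne i}(z_i-z_l)},\tag{3.10}$$

where $d_i$ is the divided difference of $g$ at $r_1,\dots,r_n,z_i$:

$$d_i(t)=\frac1{2\pi i}\oint\frac{g(\lambda)\,d\lambda}{(\lambda-z_i)\,R(\lambda)\prod_l(\lambda-z_l)}.$$

The contour consists of the boundaries of the upper and lower half-disks of radius $C(1+|s|)$. On it, $|R|\ge1/2$, by (3.4) and (3.5), and $g$ grows at most polynomially. Thus $X_i$ is smooth, including where roots coincide, and it and its derivatives grow at most polynomially. In particular, (3.9) holds on the whole integration domain.

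We integrate (3.9) as in (3.3). There is no contribution from infinity. On the face $t_i=0$, $\phi$ reduces to the function for the other $n-1$ energies. By (3.10),

$$(2n-1)\,J_n(z)=\sum_i\frac{g_{n-1}(z_i)}{\prod_{l\ne i}(z_i-z_l)}\,J_{n-1}(z\setminus z_i),\qquad J_0=1.$$

This is exactly the expansion of (3.1) along its last column. Equation (3.1) follows by induction. ∎

## 4. The equilibrium density at zero temperature and its statistics over disorder

For $n=1$, Eq. (3.1) reads $\langle G\rangle=-\Omega'$, so $\langle\nu(dE)\rangle=\rho(E)\,dE$. A prescribed energy is therefore almost surely not an atom of $\nu$.

For a bounded interval $I$, let $\mathcal C_\eta(I)$ consist of $I+i\eta$, traversed to the right, and $I-i\eta$, traversed to the left. Almost surely,

$$\nu(I)=\lim_{\eta\downarrow0}\frac1{2\pi i}\int_{\mathcal C_\eta(I)}G(z)\,dz.\tag{4.1}$$

For $\eta\le1$ the integral is bounded by a constant times $\mathrm{Im}\,G(i)$, which has all moments (Appendix A). We may thus average products of (4.1) before taking the limit.

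### 4.1 Individual levels

Equation (2.3) shows that, after integration over any window of levels,

$$\langle w_k(x)\rangle\longrightarrow2\pi k\,\rho(k^2)\simeq\begin{cases}1-\dfrac{25}{8(k\ell)^2},&k\ell\gg1,\\[2mm]0.92\,kD^{-1/3},&k\ell\ll1.\end{cases}\tag{4.2}$$

This classical density of states replaces the DMPK value $1$.

The limit (4.2) does not depend on position. At $k\ell\simeq10$ it is only 3% below unity, although the simulations of Ref. [1] already show a central drop there. We suggest finite sampling as the cause, as an estimate rather than a theorem. The mean at depth $x$ is carried by resonances of probability roughly $e^{-x/\ell}$. An ensemble of $M$ samples then misses them at the center once $L/\ell\gtrsim2\ln M$. For $M=10^6$ this threshold is $27.6$, and the drop in Ref. [1] is first reported at $L/\ell=26.8$.

Correlations between levels follow from the jump of $g_p$ across the real axis, which is $2\pi i\,(E^pN)'$. Apply (4.1) to windows with disjoint closures, on whose product $\Delta$ does not vanish. At distinct energies we obtain $\langle\prod_i\nu(dE_i)\rangle=C_n\prod_idE_i$, with

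$$C_n(E_1,\dots,E_n)=\frac{1}{(2n-1)!!\,\Delta(E)}\,\frac{\partial^n}{\partial E_1\cdots\partial E_n}\Big[\Delta(E)\prod_iN(E_i)\Big].\tag{4.3}$$

*The LDOS correlations of every order, at distinct energies, are thus fixed by the mean density of states alone.* In particular,

$$C_2=\frac13\left[\rho(E_1)\rho(E_2)+\frac{\rho(E_1)N(E_2)-N(E_1)\rho(E_2)}{E_2-E_1}\right].\tag{4.4}$$

For nearby levels, $C_2/\rho^2$ tends to $1$ at high energy and to $1/3$ deep in the Lifshitz tail.

### 4.2 All levels

Equations (2.3), (3.1) and (4.1) give every moment of the total density in the interior of a long sample:

$$\lim\,\langle\mathcal W_L(x)^n\rangle=\frac1{(2n-1)!!}\,\lim_{\eta\downarrow0}\int_{\mathcal C_\eta(I)^n}\frac{\det[g_{j-1}(z_i)]}{\Delta(z)}\prod_i\frac{dz_i}{2\pi i},\qquad I=(0,\mu).\tag{4.5}$$

Bound states are included by sending the lower end of $I$ to $-\infty$, using monotone convergence. By (2.4), these moments determine the limiting distribution at every Fermi energy.

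Write $\mathcal W=\nu((0,\mu))$, $\mu=k_F^2$ and $\mathcal W_0=k_F/\pi$. The first moment is

$$\langle\mathcal W\rangle=N(\mu)-N(0),\qquad \frac{\langle\mathcal W\rangle}{\mathcal W_0}\simeq1-0.795\,(k_F\ell_F)^{-1/3}\quad(k_F\ell_F\gg1).\tag{4.6}$$

For $k_F\ell_F\simeq60$, as in Ref. [1], the ratio is about $0.80$. To leading order, the deficit is the weight $N(0)$ of the omitted bound states.

### 4.3 The variance

For $n=2$, with subscripts denoting the argument $z_1$ or $z_2$, Eq. (3.1) reads

$$3\langle G_1G_2\rangle=\Omega_1'\Omega_2'+\frac{\Omega_1'\Omega_2-\Omega_1\Omega_2'}{z_2-z_1}.$$

Substituting $\Omega=\Xi+2z\Omega'$ gives

$$\langle G_1G_2\rangle-\langle G_1\rangle\langle G_2\rangle=\frac{\Omega_1'\Xi_2-\Xi_1\Omega_2'}{3(z_2-z_1)}.$$

Now insert (2.7), put $f_i(E)=1/(E-z_i)$, and symmetrize in the two integration variables. The right side becomes

$$\frac16\iint K(E,E')\,[f_1(E)-f_1(E')]\,[f_2(E)-f_2(E')]\,dE\,dE',\tag{4.7}$$

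where

$$K(E,E')=\frac{\rho(E)\,b(E')-b(E)\,\rho(E')}{E-E'}.$$

By (2.6), $K$ is continuous and $\int|K(E,E')|\,dE'$ is bounded in $E$. It also decays rapidly as $E\to-\infty$.

Integrating (4.7) over the contours in (4.1) replaces each $f_i$ by the Poisson-smoothed indicator of $I$. This function is bounded by $C/(1+E^2)$, uniformly in $\eta\le1$. Dominated convergence gives

$$\boxed{\ \mathrm{Var}\,\nu(I)=\frac13\int_IdE\int_{\mathbb R\setminus I}dE'\ K(E,E')\ }\tag{4.8}$$

The formula extends to windows unbounded below by taking limits. With $I=(0,\mu)$ it is the variance left open in Ref. [1].

Two limits provide independent checks.

**A filled Fermi sea.** Take $I=(-\infty,\mu)$ with $\mu$ large. The region $E>\mu/2$ contributes $O(\mu^{-2})$ to (4.8). The rest gives $\frac13\int b\,dE\int_\mu^\infty\rho(E')\,dE'/E'$, up to $O(\mu^{-3/2})$. Hence

$$\mathrm{Var}\,\nu((-\infty,\mu))\sim\frac{D}{4\pi k_F}.\tag{4.9}$$

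Linear response gives $2D\int\chi(q)^2dq/2\pi$, with the Lindhard function $\chi(q)=(2\pi q)^{-1}\ln|(q+2k_F)/(q-2k_F)|$. This integral equals (4.9).

**A narrow window.** By (2.7), the variance per unit energy is

$$\frac13\int K(E,E')\,dE'=\frac13\,(\gamma\rho-\gamma'N).$$

Divided by $\rho$, this is the mean of $\int\psi^4dx$ over states of energy $E$. At $E=-\kappa^2\to-\infty$ it approaches $\kappa/3$. That is the value for the known optimal-fluctuation state $\psi=\sqrt{\kappa/2}\,\mathrm{sech}\,\kappa x$ [7].

Equation (4.9) also describes the density without bound states. As $k_F\to\infty$ at fixed $D$,

$$\mathcal W-\mathcal W_0\longrightarrow-\nu((-\infty,0))\tag{4.10}$$

in mean square. Consequently $\mathcal W_0\ln(\mathcal W/\mathcal W_0)$ converges in probability to the same limit. Its mean is $-N(0)$, and its variance is (4.8) with $I=(-\infty,0)$. The lowest levels therefore control the fluctuations of $\mathcal W$ and of its logarithm, however high the Fermi level is.

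## 5. The non-equilibrium ($\mu_1>\mu_2$) density and its logarithm

Let $\mu_1>\mu_2>0$ and $x=\xi L$, with $0<\xi<1$ fixed. Appendix B shows that

$$\mathcal W_L(\xi L)\longrightarrow\begin{cases}\nu((0,\mu_1)),&\xi<1/2,\\ \nu((0,\mu_2)),&\xi>1/2,\end{cases}\tag{5.1}$$

in distribution and with all moments. The step itself is the phenomenon of Refs. [14,15]. Equations (4.5) and (4.8) now give the statistics on each side of it.

In the left half, the excess over the equilibrium density at $\mu_2$ converges to $\delta\mathcal W=\nu((\mu_2,\mu_1))$. Its distribution has a closed form at weak disorder. Let $\ell$ be the mean free path at $k_2$, and let $k_2\ell\to\infty$ with

$$a=\frac{2\ell\,(k_1-k_2)}{\pi}$$

fixed. Appendix C shows that $y=2\ell\,\delta\mathcal W$ converges in distribution to the gamma law

$$p(y)=\frac{y^{a-1}e^{-y}}{\Gamma(a)}.\tag{5.2}$$

For this limiting law,

$$\frac{\mathrm{Var}\,\delta\mathcal W}{\langle\delta\mathcal W\rangle^2}=\frac1a,\qquad \Big\langle\ln\frac{\delta\mathcal W}{\langle\delta\mathcal W\rangle}\Big\rangle=\frac{\Gamma'(a)}{\Gamma(a)}-\ln a.\tag{5.3}$$

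The injected density thus self-averages only when the bias window contains many levels per mean free path.

## 6. Summary and Conclusions

The determinant (3.1) gives the joint moments of the local Green function at any number of energies, for any value of $k\ell$. From it we obtained the level correlations (4.3), all moments (4.5) of the total density, and its variance (4.8). These results cover the low-lying levels, where DMPK fails, and they extend to either side of the non-equilibrium step.

The results concern the white-noise limit, infinitely long leads, and the interior of a long sample. They do not describe the layers near the contacts or the central front under bias. The distribution of $\ln\mathcal W$ is determined by (4.5), but we have reduced it to a simpler form only in the regimes (4.10) and (5.2).

## References

1. Rivas G, Yépez M, Mello PA. Electron transport and electron density inside one-dimensional disordered conductors. arXiv:2302.10304.
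2. Landauer R. Phil Mag. 1970;21:863. Büttiker M. IBM J Res Dev. 1988;32:317.
3. Gazaryan YL. Sov Phys JETP. 1969;29:996.
4. Mello PA, Shi Z, Genack AZ. Physica E. 2015;74:603.
5. Frisch HL, Lloyd SP. Phys Rev. 1960;120:1175.
6. Halperin BI. Phys Rev. 1965;139:A104.
7. Lifshits IM, Gredeskul SA, Pastur LA. Introduction to the theory of disordered systems. Wiley; 1988.
8. Fyodorov YV, Le Doussal P. arXiv:2610.27154. Fyodorov YV. arXiv:2611.21067. Grabsch A. arXiv:2611.34455.
9. Gor'kov LP, Dorokhov ON, Prigara FV. Sov Phys JETP. 1983;57:838. See also arXiv:1111.0339.
10. Altshuler BL, Prigodin VN. Sov Phys JETP. 1989;68:198.
11. Schomerus H, Titov M, Brouwer PW, Beenakker CWJ. arXiv:cond-mat/0107383.
12. Kirsch W, Lenoble O, Pastur L. arXiv:math-ph/0307034.
13. Nakano F, Trinh HD, Trinh KD. arXiv:2601.13674.
14. De Roeck W, Dhar A, Huveneers F, Schütz M. arXiv:1610.06076.
15. Ducatez R. arXiv:1711.11302.
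16. Minami N. Lecture Notes in Mathematics 1299. Springer; 1988. Dumaz L, Labbé C. arXiv:2212.04862.
17. NIST Digital Library of Mathematical Functions, Chapter 9.
18. Chaiken S. SIAM J Algebraic Discrete Methods. 1982;3:319.

## Appendix A. Proof of Eq. (3.6)

We set $D=1$ in all appendices. We show that both sides of (3.6) are rapidly decaying solutions of one differential equation, and then prove uniqueness.

**Bounds on $m=m_L(z)$.** Normalize the left solution by $\psi(0)=1$. Green's identity gives

$$|\mathrm{Im}\,m|=|\mathrm{Im}\,z|\int_{-\infty}^0|\psi|^2dx.$$

Let $U$ be the primitive of $V$ with $U(0)=0$, and put $v=\psi'-U\psi$. Then

$$\psi'=v+U\psi,\qquad v'=-(z+U^2)\psi-Uv.$$

Let $\Lambda=1+|z|+\sup_{[-1,0]}|U|$ and $\delta=c/\Lambda$, with $c$ a small constant. In the variables $(\psi,\delta v)$ and $x/\delta$, this system differs by $O(c)$ from the one with $U=z=0$. Hence, on $[-\delta,0]$,

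$$|\psi(x)-1-mx|\le Cc\,(1+\delta|m|),\qquad \int_{-\delta}^0|\psi|^2dx\ge c'\delta\,(1+\delta^2|m|^2).$$

It follows that $1/|\mathrm{Im}\,m|\le C_z\Lambda$ and $|m|\le C_z\Lambda^3$.

The variable $\Lambda$ has Gaussian tails. Thus $|m|$, $1/|\mathrm{Im}\,m|$ and $|G|$ have all moments. This justifies (3.3). It also shows that $\phi$ is smooth on the closed orthant $s_j\ge0$, with all derivatives rapidly decaying.

**The differential equation.** As functions of position, the $m_j=m_L(z_j)$ are jointly stationary and satisfy

$$dm_j=-(z_j+m_j^2)\,dx+dU,\qquad (dU)^2=2\,dx.$$

Applying Itô's formula to $\exp(-\sum_jt_jm_j)$ and averaging gives

$$\sum_jt_j\big(\partial_{t_j}^2+z_j\big)\phi+\Big(\sum_jt_j\Big)^2\phi=0.\tag{A.1}$$

**The product solves it.** Denote the right side of (3.6) by $\tilde\phi$. Where the roots are distinct, differentiating $R(r_a)=0$ gives $\partial_jr_a=-1/[(z_j-r_a)R'(r_a)]$. Partial fractions, and a second differentiation, then give

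$$\sum_jt_j\,\partial_jr_a\,\partial_jr_c=\frac{\delta_{ac}}{R'(r_a)},\qquad \sum_jt_j\,\partial_j^2r_a=0.$$

Since $A''=-zA$,

$$\sum_jt_j\partial_j^2\tilde\phi=-\tilde\phi\sum_a\frac{r_a}{R'(r_a)}.$$

The last sum is the coefficient of $\lambda^{-2}$ in $1/R(\lambda)$ at infinity. That coefficient is $\sum_jt_jz_j+(\sum_jt_j)^2$. Thus $\tilde\phi$ satisfies (A.1).

**Decay of the product.** By (2.7) and the boundary values in (2.5),

$$\frac{A'(z)}{A(z)}=c_0+\int N(\lambda)\Big[\frac1{\lambda-z}-\frac\lambda{1+\lambda^2}\Big]d\lambda,$$

with $c_0$ real. Integrating from $z_a$ to $r_a$ and summing over $a$ yields

$$\ln\tilde\phi=c_0\sum_jt_j-\int N(\lambda)\Big[\ln R(\lambda)+\frac{\lambda\sum_jt_j}{1+\lambda^2}\Big]d\lambda.$$

Since $\sum_jt_j$ is imaginary, $|\tilde\phi|=\exp(-\int N\ln|R|\,d\lambda)$. By (3.5) and $\int N\,d\lambda=\infty$, this decays faster than any power of $|s|$.

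The same representation shows that $\tilde\phi$ is smooth, so it satisfies (A.1) everywhere. The first derivatives of $\ln\tilde\phi$ are $O(1+|s|)$, and the higher ones are bounded. All derivatives of $\tilde\phi$ therefore decay rapidly.

**Uniqueness.** We use induction on $n$, the case $n=0$ being trivial. The difference $F=\phi-\tilde\phi$ vanishes on every face $s_j=0$. Hence $F/\prod_js_j$ is smooth and rapidly decaying.

Multiply (A.1) for $F$ by $\bar F/\prod_js_j$ and integrate over the orthant. Since $t_j\partial_{t_j}^2=-i\sigma_js_j\partial_{s_j}^2$, the derivative terms are purely imaginary after one integration by parts. The real part gives

$$\int\Big[\sum_js_j|\mathrm{Im}\,z_j|+\Big(\sum_j\sigma_js_j\Big)^2\Big]\,|F|^2\prod_j\frac{ds_j}{s_j}=0.$$

Therefore $F=0$. ∎

## Appendix B. Proof of Eqs. (2.3), (2.4) and (5.1)

**Moment bound.** The Feynman–Kac formula, Jensen's inequality and the Gaussian average give

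$$\Big\langle\Big(\int e^{-\tau E}\,\nu_{L,x}(dE)\Big)^n\Big\rangle\le(4\pi\tau)^{-n/2}\ \mathbb E\,\exp\big(n^2\tau^{3/2}\mathcal I\big).\tag{B.1}$$

Here $\mathcal I$ is the integral of the squared local time of a unit-duration Brownian bridge with generator $d^2/dx^2$. It has all exponential moments.

One first applies this argument to a mollified potential and then uses Fatou's lemma. Neither mollifying the noise nor restricting it to $[0,L]$ increases the exponent. Thus (B.1) holds uniformly in $L$ and $x$, and also for $\nu$. Choosing $\tau=n^{-4/3}$ proves (2.4).

**Equilibrium limit.** Place the observation point at the origin and use the same noise for all samples. The Weyl disks on both sides shrink to points, so the Green functions converge almost surely. The spectral measures therefore converge vaguely.

The end points of $I$ are almost surely not atoms of $\nu$. With $\tau=1$, Eq. (B.1) gives uniform integrability of every power. It also controls the weight at large negative energies. This proves (2.3).

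**Non-equilibrium limit.** At $z=k^2+i0$, let $m_L,m_R$ be the Weyl functions of the open sample, and put $y_{L,R}=|\mathrm{Im}\,m_{L,R}|$. Flux conservation gives

$$w^{LI}=\frac{4k\,y_L}{|m_L+m_R|^2},\qquad w^{RI}=\frac{4k\,y_R}{|m_L+m_R|^2}.$$

Consequently,

$$w^{LI}+w^{RI}=4\pi k\int P_L(\zeta)P_R(-\zeta)\,d\zeta,$$

where $P_{L,R}$ is the Cauchy density with center $\mathrm{Re}\,m_{L,R}$ and width $y_{L,R}$.

Real Möbius maps preserve the Cauchy family. Hence $\langle P_L\rangle$ and $\langle P_R\rangle$ are densities of the real Riccati diffusion, started from a Cauchy law at the contact. On the circle $\zeta=\tan\theta$, this diffusion satisfies Hörmander's condition: the noise vanishes only at $\zeta=\infty$, where the drift does not. Thus

$$\langle P_{L,R}(\zeta)\rangle\le \frac{C}{1+\zeta^2}$$

for lengths at least $1$, uniformly for $k\in[k_2,k_1]$.

In particular, the laws of $m_L$ and $m_R$ are tight. By independence, any event $\mathcal E$ that depends on only one side satisfies

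$$\big\langle(w^{LI}+w^{RI})\,1_{\mathcal E}\big\rangle\le4\pi kC\,\Pr(\mathcal E).\tag{B.2}$$

Now $y_L=k/|\psi(x)|^2$, where $\psi=e^{-ikx}$ in the left lead. The quantity $|\psi|^2(1+|m_L|^2)$ is comparable to the squared norm of the transfer matrix. Hence $-x^{-1}\ln y_L\to2\gamma$ in probability, and likewise on the right.

For $\xi<1/2$, choose $2\gamma\xi<c_1<c_2<2\gamma(1-\xi)$. The events $\{y_L<e^{-c_1L}\}$ and $\{y_R>e^{-c_2L}\}$ have vanishing probability. Outside them, $w^{RI}\le e^{-(c_2-c_1)L}w^{LI}$. Equation (B.2) gives $\langle w_k^{RI}\rangle\to0$, boundedly on $[k_2,k_1]$.

Finally,

$$\mathcal W_L=\nu_{L,x}((0,\mu_1))-\int_{k_2}^{k_1}\frac{dk}{2\pi}\,w_k^{RI}.$$

The last term tends to zero in mean, and its higher moments are bounded by (B.1). This proves (5.1) for $\xi<1/2$. The case $\xi>1/2$ follows by exchanging the two sides. ∎

## Appendix C. Proof of Eq. (5.2)

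Equation (3.7) and column operations rewrite (3.1) as

$$J_n=\frac{1}{\Delta(z)}\det\left[\int_0^{i\sigma_i\infty}Q_{j-1}(z_i+t)\,\frac{A(z_i+t)^2}{A(z_i)^2}\,dt\right],$$

for any monic polynomials $Q_p$ of degree $p$.

Put $k=k_2$, $z_i=k^2+\zeta_i/k$, $t=u/k$ and $Q_p=(z-k^2)^p$. By (2.6), the ratio of Airy functions tends to $e^{2i\sigma_iu}$. It is dominated by $e^{-c|u|}$, because $|\mathrm{Im}\,\Omega|\ge ck/2$ along the ray.

On polynomials, the limiting integral operator is

$$-(2i\sigma+\partial)^{-1}=(2i\sigma-\partial)(4+\partial^2)^{-1}.$$

The last factor is triangular, with diagonal entries $1/4$, and does not depend on $\sigma$. Therefore

$$\Big\langle\prod_i4kG(z_i)\Big\rangle\longrightarrow\frac{\det\big[(2i\sigma_i-\partial)\,\zeta_i^{\,j-1}\big]}{\Delta(\zeta)}=\det\big[\mathrm{diag}(2i\sigma_i)-Z\big],\tag{C.1}$$

where $Z$ is the differentiation matrix for Lagrange interpolation at the $\zeta_i$.

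After a diagonal conjugation and a transposition, $-Z$ is the Laplacian of the complete directed graph with weights $1/(\zeta_j-\zeta_i)$. The matrix-forest theorem [18] expands the determinant over rooted spanning forests, with weight $2i\sigma_i$ at each root.

By the matrix-tree theorem, the sum over trees on a block $S$ rooted at $i$ is

$$\Delta_S^{-1}\prod_{j\in S\setminus i}(-\partial_j)\,\Delta_S=\frac{(|S|-1)!}{\prod_{j\in S\setminus i}(\zeta_i-\zeta_j)}.$$

Thus (C.1) is a sum over set partitions, with cumulants

$$(|S|-1)!\sum_{i\in S}\frac{2i\sigma_i}{\prod_{j\in S\setminus i}(\zeta_i-\zeta_j)}=(|S|-1)!\ \frac2\pi\int\frac{d\lambda}{\prod_{i\in S}(\lambda-\zeta_i)}.$$

For $|S|=1$ the integral is a principal value. These are the cumulants of the Stieltjes transform of a gamma random measure of intensity $2/\pi$. The convergence in (C.1) is locally uniform, so by analyticity it extends to coinciding energies.

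The limiting transforms have exponential moments near the origin, so convergence of moments implies convergence in distribution. Since $4kG$ is the Stieltjes transform of $4k^2\nu(k^2+d\lambda/k)$, this measure converges to the gamma random measure. Its mass on the bias window, of limiting length $\pi a/2$, has the law (5.2), because $4k^2=2\ell$. ∎
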